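\documentclass{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\z}{\mathbb Z}
\newcommand{\q}{\mathbb Q}
\newcommand{\SU}{\mathit{SU}}
\newcommand{\cs}{\mathit{cs}}
\newcommand{\tB}{\widetilde{\mathcal B}}
\newcommand{\bb}{\mathbf b}
\newcommand{\bth}{\boldsymbol\theta}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\hol}{\operatorname{Hol}}

\begin{document}

\title[Rounded Chern-Simons values and the invariants $r_s$]
{Rounded Chern-Simons values and the homology cobordism invariants $r_s$}
\author{Claude}
\date{Autonomous unpublished manuscript}

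\subjclass[2020]{Primary 57R58, Secondary 57Q60, 58J28, 57K31}
\keywords{Homology cobordism group, instanton Floer homology, Chern-Simons
functional, definite 4-manifold}

\begin{abstract}
We give a short proof of the theorem of Nozaki, Sato and Taniguchi on the
invariants $r_s$ of homology 3-spheres, including the strict cobordism
inequality and the connected sum formula. After the perturbed Chern-Simons
value of each critical point is rounded to the nearest unperturbed critical
value, one finite matrix computes $r_s$ exactly for all $s$, and the theorem
follows from a single inequality. Positivity and strictness come from an
elementary estimate on holonomy. The proof needs no chain homotopies and no
limits of instantons as the perturbation tends to zero.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The energy of an instanton is determined by the Chern-Simons invariants of its
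limits, and this makes Yang-Mills theory a source of numerical obstructions to
homology cobordism. Fintushel-Stern \cite{FS90} and Furuta \cite{Fu90} used
such obstructions to find a copy of $\z^\infty$ in the homology cobordism group
$\Theta^3_\z$. Later, Daemi \cite{Da20} and Nozaki-Sato-Taniguchi \cite{NST24}
developed the method into real-valued invariants. The invariants $r_s$ of
\cite{NST24} detect homology 3-spheres that bound no definite 4-manifold.
Recently, Mares-Nozaki-Taniguchi \cite{MNT26} used $r_0$ to show that graph
manifolds do not generate $\Theta^3_\z$.

In this paper, we derive the basic theorem on $r_s$ directly from the standard
analysis of instanton moduli spaces. No lemma of \cite{NST24} is used.

\subsection{The invariants $r_s$}
For an oriented homology 3-sphere $Y$, the gradient lines ending at the product
connection $\theta$ define a class $[\theta^{[s,r]}_Y]$ in the rational
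instanton cohomology of the Chern-Simons window $[s,r]$. The number $r_s(Y)$ is
the supremum of those $r>0$ for which this class vanishes. The precise
definition is recalled in Section~\ref{sec:obstruction}. We prove the
following.

\begin{thm}[{\cite[Theorem~1.1]{NST24}}]\label{main}
For each $s\in[-\infty,0]$, the number $r_s(Y)$ lies in $(0,\infty]$ and depends
only on the homology cobordism class of $Y$. Furthermore:
\begin{enumerate}
\item Let $W$ be a negative definite cobordism with
$\partial W=Y_1\amalg -Y_2$. Then $r_s(Y_2)\le r_s(Y_1)$. The inequality is
strict when $W$ is simply connected and $r_s(Y_1)<\infty$.
\item Every finite $r_s(Y)$ is a critical value of the Chern-Simons functional
of $Y$.
\item The function $s\mapsto r_s(Y)$ is non-increasing.
\item For all $s_1,s_2\in(-\infty,0]$, we have
\[
r_{s_1+s_2}(Y_1\#Y_2)\ge\min\{r_{s_1}(Y_1)+s_2,\ r_{s_2}(Y_2)+s_1\}.
\]
\end{enumerate}
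\end{thm}

\subsection{Outline of the proof}
The proof rests on two observations.

The first removes the errors caused by perturbations. We give each perturbed
critical point $a$ a \emph{level} $\ell(a)$, the unperturbed critical value
nearest to its own. An instanton on a cobordism with incoming limit $a$ and
outgoing limits $b_1,\dots,b_m$ forces $\ell(a)-\sum\ell(b_i)$ to be
non-negative up to a small error. But this number lies in a fixed closed
discrete set, so it is non-negative exactly. Consequently one small
perturbation serves for all $s$, critical or not, and $r_s$ is a maximum of
minima over a finite set of levels (Definition~\ref{def:rho}). Properties (2)
and (3) can be read off from this formula. A single inequality
(Theorem~\ref{inequality}) then gives independence of choices, (1) and (4), when
applied to a cylinder, to $W$ and to a pair of pants respectively.

The second observation gives the strict inequalities. Let $\Phi$ measure the
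average distance from the identity of the holonomies around generators of
$\pi_1(Y)$. A gradient line must spend a definite amount of energy to get from
an irreducible critical point to the region where $\Phi$ is small. On the other
hand, if $\Phi$ is not small on the boundary of a simply connected cobordism,
then the disks bounding the generators carry a definite amount of curvature.

\subsection{Comparison with earlier proofs}
In \cite[Sections~2 and 3]{NST24}, which build on \cite{FS92}, the perturbation
depends on the window. The proof there constructs a Floer group for each
window, proves its invariance by chain homotopies, and compares different
windows. It uses a five-part estimate to fit cobordism maps into windows, and
an approximation when $s$ is critical. Positivity and strictness are proved by
taking limits of instantons with varying perturbations.

The closest later treatment is that of Alfieri-Dai-Mallick-Taniguchi
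\cite{ADMT23}, for an involutive version of $r_s$; see \cite{DISST25,DMT26} for
knots. These papers describe $r_s$ by cycles in which the reducible has non-zero
coefficient, so that connected sums are handled by tensor products. They
control perturbations through the enriched complexes of Daemi-Scaduto
\cite{DS19}, which are sequences of complexes related by maps and homotopies
that are filtered up to errors tending to zero. Our first observation replaces
both the groups of windows and the enriched complexes. Our second replaces the
limits of instantons.

The other ingredients are borrowed. Our $s$-cochains are a form of the cycles
just mentioned, and the product of two cochains is already the key to (4) in
\cite{NST24}. Lemma~\ref{leibniz} is the familiar unfiltered count of ends found
in \cite{Do02,Fr02,Da20,NST24}. Choosing perturbations small compared with the
gaps between critical values is an idea of \cite{FS92}. The use of simple
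connectivity goes back to Taubes \cite{Ta87} and appears as an energy gap in
\cite{Da20}. Finally, the bound of holonomy by curvature is classical, and
Lemma~\ref{barrier} is modeled on the usual deformation estimate of critical
point theory.

\subsection*{Organization}
Section~\ref{sec:review} states the standard results that we use and recalls
the definition of $r_s$. Section~\ref{sec:levels} carries out the two
observations above. Theorem~\ref{main} is proved in Section~\ref{sec:rs}.

\section{Review of instanton Floer theory}\label{sec:review}

Manifolds are smooth and oriented, and compact apart from cylindrical ends. Our
orientation convention is
$\partial(Y\times[0,1])=Y\times\{0\}\amalg-Y\times\{1\}$.

\subsection{Preliminaries}

\subsubsection{Chern-Simons functional}
Let $Y$ be a homology 3-sphere with a Riemannian metric. Let $\tB(Y)$ be the
space of connections on $Y\times\SU(2)$ modulo gauge transformations of degree
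zero. It carries the function
\[
\cs(a)=\frac1{8\pi^2}\int_Y\Tr\Bigl(a\wedge da+\frac23a\wedge a\wedge a\Bigr),
\]
which a general gauge transformation shifts by its degree. A connection is
\emph{trivial} if it is gauge equivalent to $\theta$. Every non-trivial flat
connection on $Y$ is irreducible. We write $\Lambda_Y$ (resp.\ $\Lambda_Y^*$) for
the set of values of $\cs$ on flat (resp.\ irreducible flat) connections. These
sets are invariant under integer translations. They are finite modulo $\z$,
because $\cs$ modulo $\z$ is constant on each of the finitely many components
of the representation variety.

We give $2\times2$ matrices the norm $|\xi|^2=\Tr(\xi\xi^*)/4\pi^2$, which is
unchanged by unitary multiplication on either side. Then
$\grad\cs(a)=-{*F(a)}$. For a connection $A$ on the product bundle over a
Riemannian 4-manifold $W$, Stokes' theorem reads
\begin{equation}\label{stokes}
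\cs(A|_{\partial W})=\tfrac12\|F(A)\|^2_{L^2(W)}-\|F^+(A)\|^2_{L^2(W)}.
\end{equation}

We use Uhlenbeck's theorem \cite{Uh82} on $Y$ in the following form.
\begin{itemize}
\item[(U)] If $\|F(a_n)\|_{L^2(Y)}\to0$, then, after gauge transformations, a
subsequence converges in $L^2_1$ to a smooth flat connection $a_\infty$ and
satisfies $d^*_{a_\infty}(a_n-a_\infty)=0$.
\end{itemize}
Weak $L^2_1$ convergence, strong $L^4$ convergence and the gauge condition are
given by \cite[Theorems~A and~F]{We04}. The elliptic estimate for
$d_{a_\infty}+d^*_{a_\infty}$ then gives strong $L^2_1$ convergence.

\subsubsection{Perturbations}
Holonomy perturbations form a normed space of gauge invariant functions $h$ of
a connection; see \cite[Section~3]{KM11} and \cite[Appendix~D]{SW08}. After
rescaling the norm, they satisfy
\begin{equation}\label{pert}
\begin{gathered}
|h(a)|\le\|h\|,\qquad \|\grad h(a)\|_{L^2}\le\|h\|,\\
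\|\grad h(a)-\grad h(a')\|_{L^2}\le\|h\|\,\|a-a'\|_{L^2}.
\end{gathered}
\end{equation}
Invariance under constant gauge transformations gives $\grad h(\theta)=0$.

Put $\cs_h=\cs+h$. We call $h$ \emph{admissible} if it vanishes near $\theta$,
the non-trivial critical points of $\cs_h$ are irreducible and non-degenerate,
and the spaces $M(a,b)$ of downward gradient lines of index less than $8$ are
regular. There are admissible perturbations of arbitrarily small norm
(\cite{Fl88,Do02}; see \cite[Section~2.1]{Da20}).

Fix an admissible $h$. For an irreducible critical point $a\in\tB(Y)$, let
$\ind(a)\in\z$ be the expected dimension of $M(a,\theta)$, and put
$\ind(\theta)=0$. Let $R_1(Y)$ be the set of irreducible critical points of index
$1$. Let $R_0(Y)$ be the set of those of index $0$ \emph{together with} $\theta$.
Both sets are finite. Write $C^k(Y)$ for the space of functions $R_k(Y)\to\q$,
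and define
\[
\delta\colon C^0(Y)\to C^1(Y),\qquad
\delta z(a)=\sum_{b\in R_0(Y)}n(a,b)\,z(b),
\]
where $n(a,b)$ is the signed count of the finite set $M(a,b)/\R$.

\subsection{Obstruction class}\label{sec:obstruction}
Let $s\in[-\infty,0]$ and $r\in(0,\infty]\setminus\Lambda_Y$. Put $s'=s$ if
$s\notin\Lambda_Y$, and $s'=s-\lambda_Y/2$ otherwise, where $\lambda_Y$ is the
smallest gap in $\Lambda_Y$. Take $h$ admissible and sufficiently small,
depending on $s$, $r$ and the metric. The \emph{window} is the set of
irreducible critical points with $s'<\cs_h<r$. In \cite{NST24}, the class
$[\theta^{[s,r]}_Y]$ is represented by $a\mapsto n(a,\theta)$ in the Floer cochain
complex of the window. Its vanishing over $\q$ therefore means the following.
\begin{itemize}
\item[$(*)$] There is $z\in C^0(Y)$ with $z(\theta)=1$ such that $z$ is zero at
the irreducible critical points outside the window, and $\delta z$ is zero in
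the window.
\end{itemize}
By \cite[Definition~3.2]{NST24}, $r_s(Y)$ is the supremum of the $r$ for which
$(*)$ holds. We will see in Corollary~\ref{identify} that such $r$ exist and
that $(*)$ does not depend on the metric or on $h$.

\subsection{Cobordism maps}\label{sec:cob}
Consider a 4-manifold $W$ as follows.
\begin{itemize}
\item[(W)] $W$ is connected and negative definite with $b_1(W)=0$, and
$\partial W=Y\amalg-Y_1\amalg\dots\amalg-Y_m$ is a union of homology 3-spheres
with $m\ge1$. If $m>1$, then $H_1(W;\z)=0$.
\end{itemize}
Fix a metric on $W$ that is a product near the boundary. Form $W^*$ by attaching
the incoming end $Y\times(-\infty,0]$ and the outgoing ends
$Y_i\times[0,\infty)$. On $W^*$ we consider a holonomy perturbation
$F^+(A)+\sigma(A)=0$ of the ASD equation that restricts on the ends to the
gradient equations of admissible perturbations $h,h_1,\dots,h_m$. Its
\emph{size} is the largest of the numbers $\|h\|$, $\|h_i\|$ and
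$\sup_A\|\sigma(A)\|_{L^2(W)}$.

Let $a$ be an irreducible critical point on $Y$, and let $\bb=(b_1,\dots,b_m)$
with $b_i\in R_0(Y_i)\cup R_1(Y_i)$. The moduli space $M(a,W^*,\bb)$ of solutions
on the product bundle with these limits has expected dimension
$\ind(a)-\sum\ind(b_i)$. Put $\bth=(\theta,\dots,\theta)$.

We quote the following standard facts, none of which involves the filtration.
Given $\epsilon>0$, any sufficiently small admissible $h,h_1,\dots,h_m$ extend to
a perturbation of size less than $\epsilon$ with the properties below. We call
such a perturbation \emph{regular}.
\begin{itemize}
\item[(A)] Irreducible solutions of index at most $1$ are cut out transversely.
\item[(B)] Every sequence in $M(a,W^*,\bb)$ has a subsequence converging to a
chain made of a solution $B$ on $W^*$, non-constant gradient lines $T_j$, and
bubbles of total charge $q\ge0$. Here $\ind T_j\ge1$ and
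\[
\ind(a)-\sum_i\ind(b_i)=\ind B+\sum_j\ind T_j+3p+8q,
\]
where $p$ is the number of breaks at trivial connections.
\item[(C)] A chain made of an irreducible $B$ of index $0$ and one gradient line
of index $1$, meeting at an irreducible critical point, is the limit of exactly
one end of the corresponding 1-dimensional space $M(a,W^*,\bb)$. When all $b_i$
have index $0$, the sign of this end is the product of the signs of the two
pieces, multiplied by $-1$ if the break is on an outgoing end.
\item[(D)] Let $\ind(a)=1$. The ends of $M(a,W^*,\bth)$ that converge to an
element of $M(a,\theta)/\R$ followed by a reducible solution of index $-3$ are
finite in number, and their signed count is $|H_1(W;\z)|\,n(a,\theta)$.
\end{itemize}
For (A)--(C), see \cite[Chapters~3--5]{Do02}. If $H_1(W;\z)=0$, the only reducible
solution in (D) is the trivial one. It is unobstructed since $b^+(W)=0$, and (D)
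is the ordinary gluing theorem; compare \cite[Section~3.2]{Fr02}. For $m=1$ and
finite $H_1(W;\z)$, see \cite[Section~2.2]{Da20}, which is based on \cite{Do87}.

When $\ind(a)=\sum\ind(b_i)$, let $N(a,\bb)$ be the signed count of
$M(a,W^*,\bb)$. Extend this to $a=\theta$ by
\[
N(\theta,\bth)=|H_1(W;\z)|,\qquad N(\theta,\bb)=0\quad(\bb\ne\bth).
\]
For $x_i\in C^{k_i}(Y_i)$ with $k=\sum k_i\le1$, define
$\mu(x_1,\dots,x_m)\in C^k(Y)$ by
\[
\mu(x_1,\dots,x_m)(a)=\sum_{\bb}N(a,\bb)\,x_1(b_1)\cdots x_m(b_m).
\]

\begin{lem}\label{leibniz}
The spaces counted by $N$ are finite, and for $z_i\in C^0(Y_i)$ we have
\[
\delta\mu(z_1,\dots,z_m)=\sum_{i=1}^m\mu(z_1,\dots,\delta z_i,\dots,z_m).
\]
\end{lem}

\begin{proof}
Apply (B) to a space $M(a,W^*,\bb)$ of dimension at most $1$.

If $B$ is irreducible, then $\ind B\ge0$ by (A), so $p=q=0$. Either the
subsequence converges in the moduli space, or the dimension is $1$ and the chain
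is as in (C).

If $B$ is reducible, then its limits are trivial and it preserves a splitting
$L\oplus L^{-1}$. Hence $\ind B=-8c_1(L)^2-3\ge-3$. Since $a$ is irreducible, the
chain has a gradient line on the incoming end, and $p\ge1$. The right-hand side
in (B) is thus at least $-3+1+3=1$. Equality forces $\bb=\bth$ and a chain as
in~(D).

So the 0-dimensional spaces are compact. For $a\in R_1(Y)$ and $b_i\in R_0(Y_i)$,
the ends of $M(a,W^*,\bb)$ have signed count zero, which says that
\[
\sum_{a'\in R_0(Y)}n(a,a')N(a',\bb)
=\sum_{i=1}^m\ \sum_{b_i'\in R_1(Y_i)}
N\bigl(a,(b_1,\dots,b_i',\dots,b_m)\bigr)\,n(b_i',b_i).
\]
Here the term $a'=\theta$ accounts for (D). Multiply by
$z_1(b_1)\cdots z_m(b_m)$ and sum over $\bb$.
\end{proof}

\section{Levels of critical points}\label{sec:levels}

Metrics are fixed throughout this section. We write $o(1)$ for a quantity that
tends to zero with the size of the perturbation, uniformly in the critical
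points and solutions involved.

\subsection{Rounding}

\begin{lem}\label{compact}
Suppose that $\|h_n\|\to0$ and that $a_n$ is a non-trivial critical point of
$\cs_{h_n}$. After gauge transformations, a subsequence converges in $L^2_1$ to
an irreducible flat connection.
\end{lem}

\begin{proof}
We have $F(a_n)=*\grad h_n(a_n)$, so (U) applies. Suppose that the limit is
trivial. We may then assume $a_n\to\theta=0$ and $d^*a_n=0$. Using
$H^1(Y;\R)=0$, the embedding $L^2_1\subset L^4$ and \eqref{pert}, we get
\[
\|a_n\|_{L^2_1}\le C\|da_n\|_{L^2}
=C\|{*\grad h_n(a_n)}-a_n\wedge a_n\|_{L^2}
\le C'\bigl(\|h_n\|+\|a_n\|_{L^2_1}\bigr)\|a_n\|_{L^2_1}.
\]
Thus $a_n=\theta$ for large $n$, a contradiction.
\end{proof}

By the lemma, the value of $\cs_h$ at any irreducible critical point is within
$o(1)$ of $\Lambda^*_Y$. So the following makes sense for small admissible $h$.

\begin{defn}
The \emph{level} $\ell(a)$ of a critical point $a\in\tB(Y)$ is the element of
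$\Lambda_Y$ nearest to $\cs_h(a)$.
\end{defn}

Thus $\ell(a)=\cs_h(a)+o(1)$ and $\ell(\theta)=0$, while $\ell(a)\in\Lambda_Y^*$
for irreducible $a$.

\subsection{Holonomy and energy}
Let $\gamma_1,\dots,\gamma_\nu\colon S^1\times D^2\to Y$ be immersions whose cores
normally generate $\pi_1(Y)$, and put
\[
\Phi(a)=\sum_{j=1}^{\nu}\int_{D^2}\bigl|\hol_{\gamma_j(-,x)}(a)-1\bigr|\,dx.
\]
This function is gauge invariant. It is zero at $\theta$ and positive at every
irreducible flat connection.

If $\dot u=-au$ and $\dot w=-a'w$ are the parallel transports of two connections
along a loop $\gamma$, then $w^{-1}u$ has derivative $w^{-1}(a'-a)u$. Hence
\begin{equation}\label{hol}
|\hol_\gamma(a)-\hol_\gamma(a')|\le\int_\gamma|a-a'|.
\end{equation}
Integrating over $D^2$, we find a constant $C_1>0$ with
\begin{equation}\label{lip}
|\Phi(a)-\Phi(a')|\le C_1\|a-a'\|_{L^2}.
\end{equation}

\begin{lem}\label{barrier}
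There are $\tau,\eta>0$ such that the following holds for all sufficiently small
$h$. If a downward gradient line $(a_t)_{t\le T}$ of $\cs_h$ converges to an
irreducible critical point $a$ as $t\to-\infty$, and $\Phi(a_T)\le\tau$, then
\[
\cs_h(a)-\cs_h(a_T)\ge\eta.
\]
\end{lem}

\begin{proof}
By Lemma~\ref{compact} and \eqref{lip}, there is $\tau>0$ such that $\Phi>2\tau$
at every non-trivial critical point of $\cs_h$ for all small $h$, including
$h=0$. In particular, the band $\{\tau\le\Phi\le2\tau\}$ contains no flat
connection. By (U), there is $\kappa>0$ such that $\|F\|_{L^2}\ge2\kappa$ on the
band. So $\|\grad\cs_h\|_{L^2}\ge\kappa$ there once $\|h\|\le\kappa$.

The gradient line crosses the band from one side to the other during some
interval $[t_0,t_1]$. By \eqref{lip},
\[
\cs_h(a)-\cs_h(a_T)\ge\int_{t_0}^{t_1}\|\dot a_t\|_{L^2}^2\,dt
\ge\kappa\int_{t_0}^{t_1}\|\dot a_t\|_{L^2}\,dt
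\ge\frac{\kappa\tau}{C_1}=:\eta.\qedhere
\]
\end{proof}

\subsection{Inequalities for levels}

\begin{lem}\label{cylinder}
Let $h$ be admissible and sufficiently small. If $n(a,b)\ne0$, then
$\ell(a)\ge\ell(b)$. The inequality is strict if $b=\theta$.
\end{lem}

\begin{proof}
We have $\cs_h(a)\ge\cs_h(b)$, and rounding preserves weak inequalities. If
$b=\theta$, then $\Phi$ tends to $0$ along a gradient line from $a$ to $b$.
Lemma~\ref{barrier} gives $\ell(a)\ge\eta+o(1)>0$.
\end{proof}

\begin{prop}\label{energy}
Let $W$ satisfy \textup{(W)}, and take a regular perturbation of sufficiently
small size. If $N(a,\bb)\ne0$, then
\[
\ell(a)\ge\ell(b_1)+\dots+\ell(b_m).
\]
The inequality is strict if $W$ is simply connected and $a\ne\theta$.
\end{prop}

\begin{proof}
If $a=\theta$, then $\bb=\bth$ and both sides are zero. Otherwise take
$A\in M(a,W^*,\bb)$. Let $E=\cs_h(a)-\cs_h(A|_Y)\ge0$ be the drop along the
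incoming end. On the outgoing ends we have
$\cs_{h_i}(A|_{Y_i})\ge\cs_{h_i}(b_i)$, and on $W$ we have
$\|F^+(A)\|_{L^2(W)}=o(1)$. So \eqref{stokes} and \eqref{pert} give
\begin{equation}\label{drop}
\ell(a)-\sum_i\ell(b_i)\ge E+\tfrac12\|F(A)\|^2_{L^2(W)}+o(1).
\end{equation}
The left-hand side belongs to the set
$\Lambda_Y-\Lambda_{Y_1}-\dots-\Lambda_{Y_m}$ of differences of critical values.
This set is independent of the perturbation and finite modulo $\z$, so its
negative elements are bounded away from $0$. The first assertion follows.

Now let $W$ be simply connected. Choose embedded loops that normally generate
$\pi_1(Y)$. Each bounds a properly immersed disk in $W$, whose normal bundle is
trivial. Thickening the disks gives immersions
$\Gamma_j\colon D^2\times D^2\to W$ that restrict to immersions
$\gamma_j\colon S^1\times D^2\to Y$. We use these $\gamma_j$ to define $\Phi$.

For a connection on a disk in radial gauge, the angular component on the
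boundary is the integral of the curvature along a radius. By \eqref{hol} with
$a'=0$, the boundary holonomy therefore satisfies $|\hol-1|\le\int_{D^2}|F|$.
Apply this to $\Gamma_j^*A$ on each disk $D^2\times\{x\}$ and integrate over $x$.
Since the $\Gamma_j$ are immersions of codimension zero, we obtain
\[
\Phi(A|_Y)\le\sum_j\int_{D^2\times D^2}|\Gamma_j^*F(A)|
\le C_2\|F(A)\|_{L^2(W)},
\]
where $C_2>0$ is independent of $A$ and of the perturbation.

If $\Phi(A|_Y)\le\tau$, then $E\ge\eta$ by Lemma~\ref{barrier}. If not, then
$\|F(A)\|_{L^2(W)}\ge\tau/C_2$. In both cases the right-hand side of
\eqref{drop} is positive for small perturbations.
\end{proof}

\section{The invariant $r_s$}\label{sec:rs}

\subsection{A finite formula and invariance}
Let $h$ be admissible and small enough for Lemma~\ref{cylinder}. For
$x\in C^k(Y)$, put
\[
v(x)=\min\{\ell(a)\mid x(a)\ne0\},\qquad v(0)=\infty.
\]

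\begin{defn}\label{def:rho}
Let $s\in[-\infty,0]$. An \emph{$s$-cochain} is an element $z\in C^0(Y)$ with
$z(\theta)\ne0$ and $v(z)\ge s$. We set
\[
\rho_s(Y,h)=\max\{v(\delta z)\mid z\text{ is an $s$-cochain}\}.
\]
\end{defn}

The indicator function $1_\theta$ of $\theta$ is an $s$-cochain for every $s$,
and $v$ takes finitely many values. So the maximum exists.

\begin{lem}\label{basic}
The number $\rho_s(Y,h)$ is positive, belongs to $\Lambda_Y^*\cup\{\infty\}$, and
is non-increasing in $s$.
\end{lem}

\begin{proof}
Lemma~\ref{cylinder} gives $v(\delta1_\theta)>0$. The levels of the points of
$R_1(Y)$ lie in $\Lambda^*_Y$. The set of $s$-cochains shrinks as $s$ grows.
\end{proof}

Everything else follows from the next inequality.

\begin{thm}\label{inequality}
Let $W$ satisfy \textup{(W)}, with a fixed metric, and let $h,h_1,\dots,h_m$ be
admissible and sufficiently small. Then, for all $s_1,\dots,s_m\in[-\infty,0]$,
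assumed finite if $m>1$, and $s=\sum s_i$, we have
\[
\rho_s(Y,h)\ge\min_{1\le i\le m}
\Bigl\{\rho_{s_i}(Y_i,h_i)+\sum_{j\ne i}s_j\Bigr\}.
\]
The inequality is strict if $W$ is simply connected and $\rho_s(Y,h)<\infty$.
\end{thm}

\begin{proof}
Extend the perturbations to a regular one that is small enough for
Proposition~\ref{energy}. Choose $s_i$-cochains $z_i$ with
$v(\delta z_i)=\rho_{s_i}(Y_i,h_i)$, and let $z=\mu(z_1,\dots,z_m)$. Then
$z(\theta)=|H_1(W;\z)|\prod z_i(\theta)\ne0$, and Proposition~\ref{energy} gives
$v(z)\ge\sum v(z_i)\ge s$. Thus $z$ is an $s$-cochain.

If $\delta z=0$, then $\rho_s(Y,h)=\infty$ and there is nothing to prove.
Otherwise choose $a\in R_1(Y)$ with $\delta z(a)\ne0$ and $\ell(a)=v(\delta z)$.
By Lemma~\ref{leibniz}, there are $i$ and $\bb$ such that $N(a,\bb)$,
$\delta z_i(b_i)$ and all $z_j(b_j)$ with $j\ne i$ are non-zero. Hence
\[
\rho_s(Y,h)\ge\ell(a)\ge\sum_j\ell(b_j)
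\ge\rho_{s_i}(Y_i,h_i)+\sum_{j\ne i}s_j.
\]
The middle inequality is Proposition~\ref{energy}, and it is strict when $W$ is
simply connected.
\end{proof}

\begin{cor}\label{identify}
For sufficiently small admissible $h$, the number $\rho_s=\rho_s(Y,h)$ is
independent of $h$ and of the metric. Condition $(*)$ holds if and only if
$r\le\rho_s$. In particular, $r_s(Y)=\rho_s$.
\end{cor}

\begin{proof}
Apply Theorem~\ref{inequality} to $Y\times[0,1]$ with the product metric, putting
two small perturbations on the ends in either order. This shows independence of
$h$. Metrics on $Y\times[0,1]$ interpolating between two metrics on $Y$, in either
order, show independence of the metric.

Fix $s$ and $r$ as in Section~\ref{sec:obstruction}. Since $s',r\notin\Lambda_Y$,
for small $h$ the window consists of the irreducible critical points with
$s\le\ell<r$. If $z$ is as in $(*)$, then it is an $s$-cochain, and
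$v(\delta z)\ge s$ by Lemma~\ref{cylinder}. As $\delta z$ is zero in the window,
we get $\rho_s\ge v(\delta z)\ge r$.

Conversely, let $z$ be an $s$-cochain with $v(\delta z)\ge r$. Rescale it so that
$z(\theta)=1$, and replace its values at levels $\ge r$ by zero. By
Lemma~\ref{cylinder}, $\delta z$ is still zero at levels $<r$, so $(*)$ holds.
The last assertion follows because $\rho_s>0$ and $\Lambda_Y$ is discrete.
\end{proof}

Together with Lemma~\ref{basic}, this shows that $r_s(Y)\in(0,\infty]$ and proves
Theorem~\ref{main}(2) and (3).

\begin{proof}[Proof of Theorem~\ref{main}\textup{(1)} and of homology cobordism
invariance]
Taking the connected sum of its components, we may assume that $W$ is
connected. Then $\chi(W)=b_2(W)-2b_1(W)$. Surgery on a loop of infinite order in
$H_1(W;\z)$ lowers $b_1$ by one, raises $\chi$ by two and preserves the
signature. It therefore preserves $b_2$ and negative definiteness. So we may
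assume that $W$ satisfies (W) with $m=1$. A simply connected $W$ needs no
modification. Now (1) is Theorem~\ref{inequality} combined with
Corollary~\ref{identify}.

A homology cobordism is negative definite with either orientation, so (1) gives
the invariance.
\end{proof}

\subsection{Connected sum formula}

\begin{proof}[Proof of Theorem~\ref{main}\textup{(4)}]
Join $Y_1\times[0,1]$ and $Y_2\times[0,1]$ by a 1-handle attached to
$Y_1\times\{0\}$ and $Y_2\times\{0\}$. The resulting manifold $W$ has boundary
$(Y_1\#Y_2)\amalg-Y_1\amalg-Y_2$. It is homotopy equivalent to $Y_1\vee Y_2$, so
$H_1(W;\z)=H_2(W;\z)=0$ and (W) holds with $m=2$. Apply Theorem~\ref{inequality}
and Corollary~\ref{identify}.
\end{proof}

\end{document}
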